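\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\Z{\mathbb Z} \def\P{\mathbb P}
\def\cE{\mathcal E} \def\cG{\mathcal G} \def\cH{\mathcal H}
\def\cR{\mathcal R} \def\cB{\mathcal B}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}.}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\bf\large Blocks, Gaps and Arbitrary Patterns in the Asymmetric\\ Simple Exclusion Process: General Initial Conditions}\end{center}

\begin{abstract}
For the asymmetric simple exclusion process with step initial condition, Tracy and Widom found the asymptotic probability that the $m$th particle is at site $x$ and begins a block, or precedes a gap, of fixed length. We extend this to every initial condition that has a KPZ scaling limit of at most linear growth, and to every event depending on $o(t^{2/3})$ sites around $x$. The position of the particle obeys a local limit theorem, and given this position the nearby sites are Bernoulli in total variation. The window $o(t^{2/3})$ is optimal for each of these initial conditions. For step initial condition we also show that the block and gap formulas persist for lengths $o(t^{1/3})$, and that this range cannot be enlarged.
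\end{abstract}

\head{I. Introduction}

In the \textit{asymmetric simple exclusion process} (ASEP) each particle on $\Z$ tries to step right at rate $p$ and left at rate $q=1-p$, and succeeds when the target is vacant. We take $0\le p<q$, set $\tau=p/q$ and $\gamma=q-p$, and always observe the process at time $t/\gamma$. For step initial condition (particles on $\Z^+$), Tracy and Widom \cite{TW1} proved that the position $x_m$ of the $m$th particle has $F_2$ fluctuations of order $t^{1/3}$. For general initial conditions the weak limit is the KPZ fixed point of \cite{MQR}, by work of Quastel and Sarkar \cite{QS} and of Aggarwal, Corwin and Hegde \cite{ACH1,ACH2}. Weak limits do not see individual sites.

In \cite{TW2} Tracy and Widom went down to that scale. Let $m=\sigma t$ and $x=(2\sqrt\sigma-1)t+c_2st^{1/3}$, where $c_2=\sigma^{-1/6}(1-\sqrt\sigma)^{2/3}$. For step initial condition and fixed $L$ and $G$ they showed that
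\begin{align}
\P(x_m=x,\ x_{m+L-1}=x+L-1)&\sim c_2^{-1}\,\sigma^{(L-1)/2}\,F_2'(s)\,t^{-1/3},\label{block}\\
\P(x_m=x,\ x_{m+1}>x+G)&\sim c_2^{-1}\,(1-\sqrt\sigma)^G\,F_2'(s)\,t^{-1/3}.\label{gap}
\end{align}
Johnson \cite{J} treated blocks for step-Bernoulli initial condition. Both papers rest on Fredholm determinants special to their initial conditions. The factors involving $L$ and $G$ are Bernoulli probabilities, as local equilibrium suggests. But theorems on local equilibrium, such as \cite{BM} or the total variation result \cite{BBS} for last passage percolation, do not allow conditioning on an event of probability $t^{-1/3}$.

Here we ask how far (\ref{block}) and (\ref{gap}) extend: to which initial conditions, which patterns, and how many sites?

Let $Y\subset\Z$ be the initial configuration, which may depend on $t$. Let $N_0$ be an integer-valued function with $N_0(y)-N_0(y-1)=1_Y(y)$, and give the particle starting at $y$ the label $N_0(y)$. Let $\eta$ be the occupation variables at time $t/\gamma$, and let $N(z)$ be $N_0(z)$ plus the net number of jumps from $z+1$ to $z$. Then $x_m=x$ exactly when $N(x)=m$ and $\eta(x)=1$.

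Fix $\rho\in(0,1)$, which corresponds to $\sqrt\sigma$, and let $\nu$ be the Bernoulli product measure of density $\rho$. Throughout,
\[x=(2\rho-1)t+o(t^{2/3}),\qquad \bar m=\rho x+\rho(1-\rho)t,\qquad s=(\bar m-m)/\alpha,\]
\[\alpha=(\rho(1-\rho))^{2/3}\,t^{1/3},\qquad \beta=\lfloor 2(\rho(1-\rho))^{1/3}\,t^{2/3}\rfloor.\]
Functions on $\Z$ are interpolated linearly. The rescaled initial condition is $h_t(u)=(\rho\beta u-N_0(\beta u))/\alpha$. We make the usual assumptions for convergence to the KPZ fixed point. First, for some integer $A\ge1$,
\be h_t(u)\le A(1+|u|)\ \text{ for all }u,\qquad \max_{|u|\le A}h_t(u)\ge-A.\label{A}\ee
Second, $h_t$ converges to an upper semicontinuous $h:\mathbb R\to[-\infty,\infty)$. This means that $\limsup h_t(u_t)\le h(u)$ whenever $u_t\to u$, and $h_t(u_t)\to h(u)$ for some $u_t\to u$. With $\mathcal A$ the Airy$_2$ process, set
\[F(s)=\P\Big(\sup_u\,[h(u)+\mathcal A(u)-u^2]\le s\Big).\]
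Step initial condition gives $F=F_2$. A periodic configuration of density $\rho$ gives $h=0$ and the GOE distribution $F(s)=F_1(4^{1/3}s)$.

\lead{Theorem 1} Let $\Lambda=(x-\ell,x+\ell]$ with $1\le\ell=o(t^{2/3})$. As $t\to\infty$,
\be\P(N(x)=m,\ \eta_\Lambda\in E)=\alpha^{-1}F'(s)\,\nu(E)+o(t^{-1/3}),\label{main}\ee
uniformly in $m\in\Z$ and $E\subset\{0,1\}^\Lambda$. The density $F'$ is everywhere positive. If $\ell$ is not $o(t^{2/3})$ then this uniform statement is false.

\lead{Corollary 1} For bounded $s$, the conditional law of $\eta$ on $\Lambda\setminus\{x\}$ given $x_m=x$ is within $o(1)$ of $\nu$ in total variation. In particular the conditional probabilities of an $L$-block and of a $G$-gap tend to $\rho^{L-1}$ and $(1-\rho)^G$.

\medskip
The corollary follows on dividing (\ref{main}) by the case $E=\{\eta(x)=1\}$. Since $\alpha=\rho c_2t^{1/3}$, we recover (\ref{block}) and (\ref{gap}) from (\ref{main}). The next corollary includes the stationary initial condition, and step-Bernoulli initial conditions of density at least $\rho$.

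\lead{Corollary 2} Let $Y$ be random and independent of the jumps. Suppose $h_t\to h$ in distribution, and that the least $A$ satisfying (\ref{A}) has an exponential tail, uniformly in $t$. Then (\ref{main}) holds for $\ell=o(t^{2/3})$, with $F$ averaged over $h$.

\medskip
A long block has so small a probability that the error in (\ref{main}) exceeds the main term. For step initial condition we can make the error relative to $\nu$.

\lead{Theorem 2} Let $Y=\Z^+$, $N_0(0)=0$ and $L=o(t^{1/3})$. As $t\to\infty$,
\be\P(N(x)=m,\ \eta_{(x,x+L]}=w)=\alpha^{-1}\,\nu(w)\,[F_2'(s)+o(1)],\label{ratio}\ee
uniformly in $m$, in $w\in\{0,1\}^L$, and in $\rho$ in a compact subset of $(0,1)$. For $\rho=1/2$ and $L\sim\lambda t^{1/3}$ the statement is false for every $\lambda>0$.\footnote{We do not identify the limit when $L\sim\lambda t^{1/3}$, and we do not prove the relative form (\ref{ratio}) for general initial conditions.}

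\lead{Corollary 3} Formulas (\ref{block}) and (\ref{gap}) hold for all $L,G=o(t^{1/3})$.

\medskip
For this, apply (\ref{ratio}) at $x-1$ and $m-1$ to the words $1^L$ and $10^G$.

Besides the color-position symmetry stated in Section II, we use four known results. In them $N^{\rm st}$ denotes $N$ for step initial condition.
\begin{itemize}
\item[(K1)] The law of $(\bar m-N^{\rm st}(x))/\alpha$ tends to $F_2$, uniformly for $\rho$ in compact subsets of $(0,1)$ \cite{TW1}.
\item[(K2)] For fixed $\rho$, the process $[\rho^2t+\rho\beta u-N^{\rm st}((2\rho-1)t+\beta u)]/\alpha$ converges weakly to $\mathcal A(u)-u^2$, in the topology of locally uniform convergence \cite{ACH1}.
\item[(K3)] For each $\epsilon>0$ there are $c,C>0$ such that, for $|z|\le(1-\epsilon)t$ and $0\le r\le t$,
\[\P\big(|N^{\rm st}(z)-(t+z)^2/4t|\ge rt^{1/3}\big)\le Ce^{-cr}\]
\cite[Appendix B]{ACG}.
\item[(K4)] The function $F$, which is a one-point distribution of the KPZ fixed point \cite{MQR}, is positive and continuously differentiable \cite[\S1.1]{QR}.
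\end{itemize}

The idea of the proof is that decreasing $m$ slightly cannot make the probability in (\ref{main}) much smaller. The probability at a single $m$ is then trapped between averages over the two sides of $m$, and these are controlled by weak convergence. Section II states two exact identities, whose proofs are in Appendix A. Section III derives the basic inequality from the second identity. Sections IV and V give the upper and lower bounds for Theorem 1, using an estimate proved in Appendix B. Section VI proves Theorem 2.

Below $c,C$ are positive constants that may change from line to line. A quantity is \textit{negligible} if it is $O(t^{-k})$ for every $k$, and an event is negligible if its probability is.

\head{II. Two identities for the colored process}

In colored ASEP every site carries an integer color. The \textit{swap} at a bond exchanges its two colors with probability $1$ if the left one is smaller, and with probability $\tau$ otherwise. Each swap is applied at rate $q$. The sites with color above a given level then evolve as an ASEP.

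Let $\zeta$ be the configuration at time $t/\gamma$ started from the identity permutation. The color-position symmetry (\cite{AAV}, \cite[Theorems 2.2 and 3.1]{BB}) says the following. Apply a finite sequence of swaps to the identity and then run the process for time $t/\gamma$. The inverse of the resulting permutation has the law obtained by applying the same swaps to $\zeta$ in reverse order. In particular $\pi=\zeta^{-1}$ has the law of $\zeta$. Define
\[H(y,z)=\#\{w>y:\zeta(w)\le z\}=\#\{v\le z:\pi(v)>y\},\]
\[X_z(y)=N_0(y)+H(y,z).\]
As a process in $z$ for fixed $y$, $H(y,z)$ has the law of $N^{\rm st}(z-y)$. By particle-hole symmetry the same is true as a process in $y$ for fixed $z$.

Suppose that $Y$ contains all large positive integers and no large negative ones. The path $X=X_z$ has steps $1_Y(y)-1(\zeta(y)\le z)$, which equal $-1$ far to the left and $1$ far to the right. Take marks $e_y$, independent of each other and of $\zeta$, with $\P(e_y\ge k)=\tau^k$ for $k\ge0$. Start from $V=X$ far to the left and set
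\be V(y)=V(y-1)-1\big(X(y)=X(y-1)-1,\ \ e_y\ge X(y-1)-V(y-1)\big).\label{V}\ee
Let $\Phi(X)=V(+\infty)$. Since $V$ is nonincreasing and $V\le X$, we have $\Phi(X)\le\min X$.

\lead{Proposition 1} The processes $(N(z))_{z\in\Z}$ and $(\Phi(X_z))_{z\in\Z}$ have the same law.

\medskip
When $\tau=0$ we have $\Phi=\min$, and this is the familiar variational formula. The symmetry was used to reduce particular initial conditions to the step in \cite{BB,BN}.

For the second identity, fix $y_0$ and $n\ge1$. Let $\mu$ be the law at time $t/\gamma$ of the colored process started from $\chi^0_y=\min(\max(y-y_0,0),n)$. We call a site occupied if its color is not $0$. For a finite multiset $Q$ of colors let $Q_k$ be the multiplicity of $k$, and $Q_{>k}$ the number of elements greater than $k$. Define a stochastic matrix $S_Q$ by
\be\sum_{j\le k}S_Q(i,j)=1(i\le k)\,\tau^{Q_{>k}}.\label{S}\ee
Let $\xi$ and $\chi$ be finite rearrangements of $\chi^0$. Their \textit{queue} $Q(y)$ is the multiset of nonzero colors of $\xi$ on $(-\infty,y]$ with those of $\chi$ removed. Put
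\[T(\xi,\chi)=\prod_{y:\ \chi_y\ne0}S_{Q(y-1)}(\xi_y,\chi_y),\]
with $T=0$ if some multiplicity is negative.

\lead{Proposition 2} $\displaystyle\ \mu(\chi)=e^{-t}\sum_\xi\mu(\xi)\,T(\xi,\chi)$.

\medskip
This is a form of the Hall--Littlewood Gibbs property of \cite{BBW,CD} and of its colored version \cite{AB,ACH1}. A queue of the same kind appears in \cite{Ma}. We give a direct proof in continuous time.

By Proposition 2 we may couple $\chi\sim\mu$ to a second configuration $\xi$, with joint law $e^{-t}\mu(\xi)T(\xi,\chi)$. To describe the conditional laws, fix an interval $I=(a,d]$, a word of arrivals $\bar\xi\in\{0,1\}^I$ and an integer $g(a)\ge0$. For $\omega\in\{0,1\}^I$ set
\[g(y)=g(y-1)+\bar\xi_y-\omega_y,\qquad W(\omega)=\prod_{y\in I:\ g(y)<g(y-1)}\big(1-\tau^{g(y-1)}\big),\]
with $W=0$ if $g$ becomes negative.
\begin{itemize}
\item[(a)] Condition on $\xi$, the colors of $\chi$ to the left of $I$, and its occupation variables to the right of $I$. The occupation word $\omega$ of $\chi$ on $I$ then has law proportional to $W$ among words with the required number of ones. Here $\bar\xi_y=1(\xi_y\ne0)$ and $g=|Q|$.
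\item[(b)] Condition on $\xi$ and on $\chi$ outside $I$. Among words with the required number of ones, the probability that $\chi=n\omega$ on $I$ is proportional to $W(\omega)$. Here $\bar\xi_y=1(\xi_y=n)$ and $g=Q_n$.
\item[(c)] Condition on $\xi$, all occupation variables of $\chi$, and its colors to the left of $y$. Then $0<\chi_y<n$ has probability at most $\tau^{Q_n(y-1)}$.
\end{itemize}
Indeed, $\sum_{j\ge1}S_Q(i,j)=1-1(i=0)\tau^{|Q|}$ depends only on occupation variables. So, given these and $\xi$, the colors are drawn from left to right from $S$ conditioned to be nonzero. This gives (a) and (c). Statement (b) follows from $S_Q(i,n)=1-1(i<n)\tau^{Q_n}$.

\head{III. Moving particles across an interval}

Divide $I$ into $I_-=(a,a']$, $I_0=(a',b]$ and $I_+=(b,d]$, where $I_0$ may be empty. A \textit{$j$-move} changes $j$ ones in $I_-$ to zeros and $j$ zeros in $I_+$ to ones. It lowers the particle counting function, and raises $g$, by exactly $j$ on $[a',b]$ and by between $0$ and $j$ elsewhere.

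Let $\varrho$ be $\rho$ or $1-\rho$. When $|I_-|=|I_+|=\beta$, we call $\omega$ \textit{$K$-regular} if its numbers of ones in $I_-$ and in $I_+$ are both within $K\alpha$ of $\varrho\beta$. Write $\psi(k)=\prod_{i>k}(1-\tau^i)$, which increases from $\psi(0)>0$ to $1$. Write $W(\cE)=\sum_{\omega\in\cE}W(\omega)$.

\lead{Lemma 1} (i) If a $j$-move takes $\omega$ to $\omega'$ and $W(\omega)>0$, then $W(\omega')\ge\psi(g(b))\,W(\omega)$.

(ii) Let $|I_\pm|=\beta$, $1\le K\le c\alpha$ and $0\le j\le K\alpha$. Suppose that the words in $\cE$ are $K$-regular and have $g(b)\ge g_*$, and that every $j$-move takes $\cE$ into $\cE'$. Then
\be W(\cE')\ge\psi(g_*)\,e^{-CKj/\alpha}\,W(\cE).\label{move}\ee

(iii) Let $\varrho=\rho$, and let $w,w'$ be words of length $L$ with $|w|,|w'|$ ones. Suppose in (ii) that $j\ge L+\log^2t$ and that all words in $\cE$ equal $w$ on the first $L$ sites of $I_0$. Modify the move so that it removes $j$ ones from $I_-$, replaces $w$ by $w'$, and adds $j'=j+|w|-|w'|$ ones to $I_+$. Then (\ref{move}) holds with the extra factor $(1-o(1))\,\nu(w')/\nu(w)$ on the right.

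\medskip
Part (i) is a pathwise form of the weak monotonicity of Corwin and Dimitrov \cite{CD}.

\lead{Proof} On $I_-\cup I_0$ every down step of the new function $g'$ is a down step of $g$, and $g'\ge g$. So this part of the product does not decrease. On $I_+$ we use $\psi(k-1)/\psi(k)=1-\tau^k$ to write
\[\prod_{\text{down steps}}(1-\tau^{g(y-1)})=\frac{\psi(g(d))}{\psi(g(b))}\prod_{\text{up steps}}(1-\tau^{g(y)}).\]
Here every up step of $g'$ is an up step of $g$, $g'\ge g$, and $g'(d)=g(d)$. Since $\psi(g'(b))\le1$, this proves (i). For the modified move $g'\ge g+\log^2t$ on $[a',b]$. The $L$ altered sites therefore contribute $1-o(1)$ to $W(\omega')$, and the rest of the argument is the same.

Now fix the numbers $u,v$ of ones in $I_-,I_+$, and put $j'=j$ in case (ii). Each word has $\binom uj\binom{\beta-v}{j'}$ images, and each image has at most $\binom{\beta-u+j}{j}\binom{v+j'}{j'}$ preimages. Since $\beta$ is of order $\alpha^2$, the ratio of these numbers is
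\[\prod_{i<j}\frac{u-i}{\beta-u+j-i}\ \prod_{i<j'}\frac{\beta-v-i}{v+j'-i}=\Big(\frac{\varrho}{1-\varrho}\Big)^{j-j'}e^{O(Kj/\alpha)}.\]
Sum (i) over all pairs $(\omega,\omega')$, and then over $(u,v)$, noting that different $(u,v)$ have disjoint images. This gives (ii) and (iii). \hfill$\square$

\medskip
By (a) or (b), inequality (\ref{move}) also holds for the probabilities of events $\cE,\cE'$. These may depend on the conditioned data and on the marks.

\lead{Lemma 2} In situation (a), let $|I_\pm|=\beta$ and let $I$ lie within $O(\beta)$ of $y_0+(2\varrho-1)t$. Let $Z$ be a function of $\omega$, the conditioned data and the marks, which every $j$-move increases by exactly $j$. Then
\[\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \sup_r\ \P(|Z-r|\le\delta\alpha)=0.\]

\lead{Proof} By (K3), $\omega$ is $K$-regular except with probability $Ce^{-cK}$. Apply (\ref{move}) to the $K$-regular part of the event, with $j$ running over the multiples of $\lceil3\delta\alpha\rceil$ in $[0,\alpha/K]$. The images are disjoint, so the event has probability at most $Ce^{-cK}+CK\delta$. \hfill$\square$

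\head{IV. The upper bound}

Choose a large constant $C_0$. Empty the initial configuration on $(-\infty,-C_0t]$ and fill it on $(C_0t,\infty)$, keeping $N_0(0)$. This only increases $N_0$, so our assumptions persist. By finite speed of propagation it changes $N$ on $[-t,t]$ with negligible probability. Proposition 1 now applies, and in this section and the next we take $N(z)=\Phi(X_z)$.

For an integer $K$ let $J_K=[-K\beta,K\beta]$. Say that $X$ is \textit{localized in $J_K$} if $X(y)\ge\min X+t^{1/4}$ whenever $|y|\ge K\beta$. Let $\Phi_K(X)$ be the value at $K\beta$ of the recursion (\ref{V}) started from $V=X$ at $-K\beta$. It depends only on the marks and on $X$ in $J_K$, and $\Phi_K(X-j)=\Phi_K(X)-j$.

Let $I^K$ be the interval with $I_0=(-K\beta,K\beta]$ and $|I_\pm|=\beta$. In this section we use (a) with $n=1$, $\omega_y=1(\zeta(y)>x)$ and $\varrho=1-\rho$. Let $\cG_K$ be the event that $X_x$ is localized in $J_K$ and $\omega$ is $4K$-regular on $I^K$. The following is proved in Appendix B.

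\lead{Lemma 3} (i) Outside a negligible event, the following hold for all $|z-x|\le\beta$ and $K\le\log^3t$. We have $\Phi(X_z)\ge\min X_z-\log^2t$, and $\Phi(X_z)=\Phi_K(X_z)$ if $X_z$ is localized in $J_K$.

(ii) $\P(\cG_K^c)\le Ce^{-cK}$ for $CA\le K\le\log^3t$ and large $t$.

These bounds are uniform over the initial conditions satisfying (\ref{A}), with constants independent of $A$.

\medskip
Put $\cH(u)=(\bar m-\rho\beta u-H(\beta u,x))/\alpha$, so that $(\bar m-X_x(\beta u))/\alpha=h_t(u)+\cH(u)$. By (K2) and the reflection symmetry of $\mathcal A$, the process $\cH$ converges to $\mathcal A(u)-u^2$. Together with Lemma 3 and the convergence of $h_t$, this gives the known weak limit
\be\P\big((\bar m-N(x))/\alpha\le s\big)\to F(s),\quad\text{uniformly in }s.\label{weak}\ee

We need Lemma 3(ii) at a single value of $N(x)$. A $j$-move in $I^K$ lowers $X_x$ by $j$ on $J_K$ and by at most $j$ elsewhere. So it preserves localization in $J_K$ and lowers $\Phi_K=\Phi_K(X_x)$ by $j$. For even $K$ it also takes $\cG_K\setminus\cG_{K/2}$ into $\cG_{K/2}^c$. This is because $I^{K/2}\subset I_0$, and because on $\cG_K$ all points where $X_x<\min X_x+t^{1/4}$ lie in $J_K$. Summing (\ref{move}) over $0\le j\le\alpha/K$, we get
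\[\P(\Phi_K=m,\ \cG_K\setminus\cG_{K/2})\le CK\alpha^{-1}\,\P(\cG^c_{K/2}),\qquad \P(\Phi_K=m,\ \cG_K)\le CK\alpha^{-1}.\]
Sum the first bound over $2K,4K,\ldots$ up to $\log^3t$, and use Lemma 3. Up to negligible terms we obtain, for $K\ge CA$ and $A\le\log^2t$,
\be\P(N(x)=m,\ \cG_K^c)\le Ce^{-cK}\alpha^{-1},\qquad \P(N(x)=m)\le CA\,\alpha^{-1}.\label{crude}\ee

Now fix a large $K$. We apply moves in $I^{2K}$, for which $b=2K\beta$, to the event $\{\Phi_K=m\}\cap\cG_K\cap\cG_{2K}$. These too preserve localization in $J_K$ and lower $\Phi_K$ by $j$.

Consider first the part of the event where $g(b)\le t^{1/4}$. The moves with $0\le j\le\alpha/K$ take it to disjoint subsets of
\[\{|g(b)+\Phi_K-m|\le t^{1/4}\}.\]
This set has probability $o(1)$. To see this, apply Lemma 2 with $I_-=(b-\beta,b]$ and $I_+=(b,b+\beta]$; moves there raise $g(b)$ and leave $\Phi_K$ unchanged. So the first part has probability $o(\alpha^{-1})$.

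On the remaining part $\psi(g(b))=1-o(1)$. By (\ref{move}), for each $0\le j\le\alpha/K^2$ its probability is at most $(1+o(1))\,e^{C/K}\,\P(N(x)=m-j)$ plus a negligible term. We average over $j$ and use (\ref{weak}) and (\ref{crude}). The result is that, uniformly in $m$,
\be\alpha\,\P(N(x)=m)\le e^{C/K}K^2\,[F(s+K^{-2})-F(s)]+Ce^{-cK}+o(1).\label{upper}\ee

\head{V. End of the proof of Theorem 1}

To follow the pattern we keep track of the colors in $\Lambda$. Let $n=2\ell+1$ and
\be\chi_y=\min(\max(\zeta(y)-x+\ell,0),n).\label{chi}\ee
This has law $\mu$ with $y_0=x-\ell$, and it determines $X_z$ for $|z-x|\le\ell$. The colors $1,\ldots,n-1$ correspond to $\Lambda$, and we call them \textit{intermediate}.

\lead{Lemma 4} Fix $K$. With probability tending to one, $\chi$ has no intermediate color in $I^K$, and $Q_n\ge t^{1/4}$ on $J_{K+1}$.

\lead{Proof} Write $I^{K+1}=(a,d]$. The number of intermediate colors there is
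\[M=[H(a,x+\ell)-H(a,x-\ell)]-[H(d,x+\ell)-H(d,x-\ell)].\]
Since $\ell=o(\beta)$, (K2) shows that each bracket is $2\rho\ell+o(\alpha)$ in probability. So $M=o(\alpha)$ in probability. For $y\in(a,d]$ put
\[D(y)=Q_n(a)+\#\{v\in(a,y]:\xi_v=n\}-\#\{v\in(a,y]:\chi_v\ne0\}.\]
Then $D\le Q_n\le D+M$, so $Z=\min_{J_{K+1}}D$ is at least $-M$. Lemma 2 applies to $Z$ on the interval $I^{K+1}$. For each $\delta>0$ and large $t$,
\[\P(Z<t^{1/4})\le\P(M>\delta\alpha)+\P(|Z|\le\delta\alpha),\]
and therefore $\P(Z<t^{1/4})\to0$. This proves the second assertion. The first follows from it by (c) and a union bound. \hfill$\square$

\medskip
Observe that $X_z(y)-X_{z-1}(y)=1(\pi(z)>y)$. This is nonincreasing in $y$, and for $z\in\Lambda$ it is constant on $J_K$ when $I^K$ has no intermediate color. In that case, if $X_{x-\ell}$ and $X_{x+\ell}$ are localized in $J_K$ then so are all $X_z$ with $|z-x|\le\ell$. (Compare with $X_{x-\ell}$ on the left of $J_K$ and with $X_{x+\ell}$ on the right.) By Lemma 3(i) we then have, outside a negligible event,
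\be\eta(z)=\Phi_K(X_z)-\Phi_K(X_{z-1})=1(\pi(z)>-K\beta),\qquad z\in\Lambda.\label{pattern}\ee

Let $\cG_K^*$ be the event that $\cG_K$ and the conclusions of Lemma 4 hold, and that all these $X_z$ are localized in $J_K$. The points $x\pm\ell$ satisfy the same hypothesis as $x$, so Lemma 3(ii) applies to them. Hence
\be\P(\cG_K^*)\ge1-Ce^{-cK}-o(1).\label{star}\ee

The next lemma is an averaged form of (\ref{main}).

\lead{Lemma 5} Uniformly in intervals $B$ and in $E$,
\[\P(N(x)\in B,\ \eta_\Lambda\in E)=\P(N(x)\in B)\,\nu(E)+o(1).\]

\lead{Proof} We use parameters $K,\delta,\varepsilon$. An event will be called \textit{likely} if its probability tends to one when $t\to\infty$, $\varepsilon\to0$, $\delta\to0$ and $K\to\infty$, in this order.

In this proof we apply (a) to $\pi$ rather than $\zeta$. Take $y_0=-K\beta$, $n=2K\beta+1$, $\varrho=\rho$ and the configuration $\min(\max(\pi-y_0,0),n)$, whose counting function is $H(y_0,\cdot)$. Let $I=(x-r,x+r]$ with $r=\lfloor\varepsilon\beta\rfloor$, and let $\mathcal F$ denote the conditioned data. By (\ref{pattern}) and (\ref{star}), it is likely that $\eta_\Lambda=\omega_\Lambda$.

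The variable
\[Z=\min_{y\in J_K}[N_0(y)+H(y,x-r)]+\rho r\]
is determined by $\mathcal F$. The difference $H(y,x)-H(y,x-r)$ is monotone in $y$. By (K2) it is likely to be within $\delta\alpha/2$ of $\rho r$ at both ends of $J_K$, and so on all of $J_K$. By Lemma 3 it is therefore likely that $|N(x)-Z|\le\delta\alpha$. In view of (\ref{weak}) and the uniform continuity of $F$, it suffices to show that the law of $\omega_\Lambda$ given $\mathcal F$ is likely to be close to $\nu$ in total variation.

By Lemma 2, applied to the minimum of $g$ over $[x-\beta,x+\beta]$, it is likely that $g\ge3\delta\alpha$ there. By (K2) it is likely that $H(y_0,\cdot)$ stays within $\delta\alpha$ of its chord over $I$, and that $\omega$ has $2\rho r+O(\alpha)$ ones. Now $g$ is the counting function of $\xi$ minus $H(y_0,\cdot)$. So the following event, which is determined by $\mathcal F$, is likely: the counting function of $\xi$ exceeds the chord by at least $2\delta\alpha$ on $[x-r,x+r]$, and the required number of ones is $2\rho r+O(\alpha)$.

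On this event $W=1-o(1)$ for every word whose counting function stays within $\delta\alpha$ of the chord. A uniformly random word with the required number of ones does so with probability at least $1-C\varepsilon/\delta^2$, by the maximal inequality for sampling without replacement. Since $W\le1$, the conditional law of $\omega$ is within $C\varepsilon/\delta^2+o(1)$ of the uniform law. Under the uniform law $\omega_\Lambda$ is within $O(\ell/r)$ of a Bernoulli product measure \cite{DF}, whose density is $\rho+O(\alpha/r)$. That measure is within $O(\sqrt\ell\,\alpha/r)$ of $\nu$. Both errors tend to zero because $\ell=o(t^{2/3})$. \hfill$\square$

\medskip
We return to the configuration (\ref{chi}), fix $K$, and use (b) on $I^K$. For $1\le j\le\alpha/K^2$ apply $j$-moves to the event
\[\cG_K^*\cap\{\Phi_K(X_x)=m+j\}\cap\{(1(\pi(z)>-K\beta))_{z\in\Lambda}\in E\}.\]
A move leaves the intermediate colors in place. It lowers each $X_z$ by $j$ on $J_K$ and by at most $j$ elsewhere, so each remains localized. Thus the image has $N(x)=m$ and, by (\ref{pattern}), $\eta_\Lambda\in E$, unless it lies in the negligible event of Lemma 3. Also $g(b)=Q_n(K\beta)\ge t^{1/4}$ on $\cG_K^*$. So (\ref{move}) gives, up to a negligible term,
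\[\P(N(x)=m,\ \eta_\Lambda\in E)\ge(1-o(1))\,e^{-C/K}\,\P(N(x)=m+j,\ \eta_\Lambda\in E,\ \cG_K^*).\]
We average over $j$ and use (\ref{star}), Lemma 5 and (\ref{weak}). Uniformly in $m$ and $E$,
\be\begin{split}\alpha\,\P(N(x)=m,\ \eta_\Lambda\in E)\ge{}& e^{-C/K}K^2\,[F(s)-F(s-K^{-2})]\,\nu(E)\\&-CK^2e^{-cK}-o(1).\end{split}\label{lower}\ee

Let $K\to\infty$ and use (K4). For bounded $s$, (\ref{lower}) is the lower bound in (\ref{main}). The upper bound follows on subtracting from (\ref{upper}) the lower bound for the complement of $E$. As $|s|\to\infty$, (\ref{upper}) shows that $\alpha\,\P(N(x)=m)\to0$. Its limit as $t\to\infty$ at fixed $s$ bounds $F'(s)$, and shows that $F'(s)\to0$ also. Hence (\ref{main}) is uniform in all $m$.

\medskip\noindent\textit{Positivity of $F'$.} Since $F>0$, for any $s$ there is $s_0<s$ with $F'(s_0)>0$. Let $m_0=\lfloor\bar m-s_0\alpha\rfloor$. By (\ref{main}) and (\ref{crude}), $\alpha\,\P(N(x)=m_0,\ \cG_K)\ge F'(s_0)/2$ when $K$ and $t$ are large. Applying (\ref{move}) as in Section IV, with $j=\lfloor(s-s_0)\alpha\rfloor$, we find that $\alpha\,\P(N(x)=m_0-j)$ is bounded away from zero. So $F'(s)>0$.

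\medskip\noindent\textit{Optimality of the window.} Suppose that (\ref{main}) holds along a sequence with $\ell\ge r=\lfloor\varepsilon\beta\rfloor$. Summing over $m$, we see that $(\bar m+\rho r-N(x+r))/\alpha$ converges to the sum of an $F$-distributed variable and an independent Gaussian of variance $2\varepsilon$. For large $R$ this sum is below $-R$ with probability at least $e^{-CR^2}$. On the other hand $N(x+r)\le X_{x+r}(y)$ for every $y$. Take $|y|\le A\beta$ with $h_t(y/\beta)\ge-A$. Then (K2) bounds the same probability by $F_2(C-R)\le e^{-cR^3}$. This contradiction finishes the proof of Theorem 1.

\medskip\noindent\textit{Proof of Corollary 2.} Let $A_t$ be the least $A$ satisfying (\ref{A}). By Skorokhod's theorem, any sequence of times has a subsequence along which we may take $(h_t,A_t)\to(h,A_\infty)$ almost surely. Theorem 1 then applies conditionally on $Y$. The event $A_t>\log^2t$ is negligible. Outside it, (\ref{crude}) bounds $\alpha\,\P(N(x)=m\mid Y)$ by $CA_t$, and so the limiting density by $CA_\infty$. These bounds are uniformly integrable. We may therefore take expectations in (\ref{main}) and differentiate $F$ under the expectation.

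\head{VI. Proof of Theorem 2}

Here we apply (a) to $\eta$ itself, with $n=1$, $\varrho=\rho$, $I_0=(x,b]$, $b=x+2\beta$ and $|I_\pm|=\beta$. Of the known results we need only (K1) and (K3), which are uniform in $\rho$. Let $\cR_K$ be the event that the word is $K$-regular, so that $\P(\cR_K^c)\le Ce^{-cK}$. For an event $\cB$ put
\[R(m,w;\cB)=\frac{\alpha}{\nu(w)}\,\P(N(x)=m,\ \eta_{(x,x+L]}=w,\ \cB),\]
and omit $\cB$ when it is the whole space. The $\nu$-average of this over $w$ is $\alpha\,\P(N(x)=m,\ \cB)$.

Set $j_0=L+\lceil\log^2t\rceil$, which is $o(\alpha)$. Suppose that $\cB\subset\cR_K\cap\{g(b)\ge g_*\}$, that $j_0\le j\le K\alpha$, and that the modified moves take $\cB\cap\{N(x)=m\}$ into $\cB'$. Lemma 1(iii) says that for all $w,w'$,
\be R(m-j,w';\cB')\ge(1-o(1))\,\psi(g_*)\,e^{-CKj/\alpha}\,R(m,w;\cB).\label{R}\ee

Fix a large $K$ and let $\cB_1=\cR_K\cap\{g(b)>t^{1/4}\}$. By Lemma 2, $\P(\cB_1^c)\le Ce^{-cK}+o(1)$. We use (\ref{R}) twice, each time averaging over $j_0\le j\le\alpha/K^2$. The first time we replace $m$ by $m+j$ and average over $w$. The second time we average over $w'$. By (K1),
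\[R(m,w')\ge e^{-C/K}K^2\,[F_2(s)-F_2(s-K^{-2})]-CK^2e^{-cK}-o(1),\]
\[R(m,w;\cB_1)\le e^{C/K}K^2\,[F_2(s+K^{-2})-F_2(s)]+o(1).\]
So (\ref{ratio}) will follow once we show that $R(m,w;\cB_1^c)\le Ce^{-cK}+o(1)$.

Let $\cB_2=\cR_K\cap\{g(b)\le t^{1/4}\}$. For this event we may take
\[\cB'=\{|N(x)+g(b)-m|\le t^{1/4}+L\}.\]
Lemma 2, with $I_-=(b-\beta,b]$ and $I_+=(b,b+\beta]$, gives $\P(\cB')=o(1)$. Averaging (\ref{R}) over $w'$ and $j$ gives $R(m,w;\cB_2)=o(1)$.

Next let $K'=K,2K,4K,\ldots$ run up to $C_1j_0$, where $C_1$ is a large constant. The moves with $j_0\le j\le j_0+\alpha/K'$ change the counts in $I_\pm$ by at most $2j\le K'\alpha/2$. So they take $\cR_{2K'}\setminus\cR_{K'}$ into $\cR_{K'/2}^c$, and averaging (\ref{R}) gives
\[R(m,w;\cR_{2K'}\setminus\cR_{K'})\le CK'\,e^{CK'j_0/\alpha}\,e^{-cK'}.\]
Since $j_0=o(\alpha)$, the sum over $K'$ is at most $Ce^{-cK}$. Finally $\nu(w)\ge e^{-CL}$, so
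\[R(m,w;\cR^c_{C_1j_0})\le C\alpha\,e^{CL-cC_1j_0}=o(1).\]
This proves (\ref{ratio}).

For the last assertion take $\rho=1/2$. The map $\eta(z)\mapsto1-\eta(1-z)$ preserves the law of the process and replaces $N(z)$ by $N(-z)+z$. Hence
\[\P(N(0)=m,\ \eta_{(0,L]}=1^L)=\P(N(-L)=m,\ \eta_{(-L,0]}=0^L).\]
The two words have the same $\nu$-probability, while the two values of $s$ differ by $L/2\alpha$. If (\ref{ratio}) held with $L\sim\lambda t^{1/3}$, the probability density $F_2'$ would be periodic. This is impossible, and Theorem 2 is proved.

\head{Appendix A. Proofs of Propositions 1 and 2}

Both proofs use the following interpretation of (\ref{S}). Place a color $i$ immediately to the right of a row of colors with multiset $Q$, and apply the swaps one after another from right to left. We call this a \textit{service}, and the color that ends in the leftmost place its \textit{output}. The color being carried left never decreases. It remains at most $k$ exactly when $i\le k$ and an exchange occurs at each color of $Q$ greater than $k$. Each such exchange has probability $\tau$. So the output has law $S_Q(i,\cdot)$, whatever the order of the row.

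\lead{Proof of Proposition 1} We may assume $N_0(y)=\#(Y\cap(-\infty,y])$. Go through the sites from left to right, keeping a row of $N_0(y)$ consecutive sites that ends at the current site $y$. If $y\in Y$, add it to the row. If $y\notin Y$, perform a service with the color at $y$ and drop the output from the row. This defines a finite sequence of swaps, after which the row is a half-line $(y_*,\infty)$.

Apply these swaps in reverse order to the identity. Each meets a color at most $y_*$ on the left and one greater than $y_*$ on the right. So all the exchanges occur, and the colors greater than $y_*$ end up on $Y$. By the color-position symmetry, the $N(z)$ have the same joint law as the numbers of colors at most $z$ in the final row, when the swaps are applied to $\zeta$ in the original order.

We may realize the service at $y$ by declaring that its output is at most $z$ exactly when $\zeta(y)\le z$ and $e_y\ge Q_{>z}$. Let $a_z(y)$ be the number of colors greater than $z$ in the row after site $y$. It goes up by one when $y\in Y$ and $\zeta(y)>z$, which is an up step of $X_z$. It goes down by one when $y\notin Y$, $\zeta(y)\le z$ and $e_y<a_z(y-1)$; the first two conditions describe a down step of $X_z$. Otherwise it is unchanged. Comparison with (\ref{V}) gives $a_z=X_z-V$. For large $y$ we have $X_z(y)=N_0(y)$, so $V(y)=N_0(y)-a_z(y)$ is the number of colors at most $z$ in the row. \hfill$\square$

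\lead{Proof of Proposition 2} We first work on $[-R,R]$ with closed ends. Let $\mathcal L$ be the generator, and let $U$ be the diagonal matrix with entries $\gamma\,[1(\chi_R\ne0)-1(\chi_{-R}\ne0)]$. We claim that
\be\mathcal L\,T=T\,(\mathcal L+U).\label{LT}\ee

Let $r(i,i')$ equal $1$ if $i<i'$ and $\tau$ otherwise. Fix a bond, and let $Q$ be the queue just before it. Let $B(ii',jj')$ be the contribution of its two sites to $T$ when $\xi$ reads $ii'$ there and $\chi$ reads $jj'$. An exchange at this bond affects no other factor of $T$. So (\ref{LT}) follows, on multiplying by $q$ and summing over bonds, from
\begin{multline*}
r(i,i')\,[B(i'i,jj')-B(ii',jj')]=r(j',j)\,B(ii',j'j)-r(j,j')\,B(ii',jj')\\
+(1-\tau)\,[1(j'\ne0)-1(j\ne0)]\,B(ii',jj').
\end{multline*}

If $j=j'=0$ both sides vanish. If $j,j'\ne0$, then $B$ is the probability that two successive services with inputs $i,i'$ have outputs $j,j'$. (A color $0$ left in the row has no effect on (\ref{S}).) The identity then says that swapping the inputs is equivalent to swapping the outputs. This holds because the swaps satisfy the braid relations.

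For $jj'=0k$ and $jj'=k0$, with $k\ne0$, the identity becomes respectively
\begin{align*}
r(i,i')\,[S_{Q+i'}(i,k)-S_{Q+i}(i',k)]&=\tau\,[S_Q(i,k)-S_{Q+i}(i',k)],\\
r(i,i')\,[S_Q(i',k)-S_Q(i,k)]&=S_{Q+i}(i',k)-S_Q(i,k).
\end{align*}
It suffices to check the sums over $0\le k\le l$, from which we remove the common factor $\tau^{Q_{>l}}$. If $i$ and $i'$ are both at most $l$, or both greater, all four sides vanish. If $i\le l<i'$ the equations read $\tau=\tau$ and $-1=-1$. If $i'\le l<i$ they read $-\tau^2=-\tau^2$ and $\tau=\tau$. This proves (\ref{LT}).

Next, $T(\chi^0,\chi)=1(\chi=\chi^0)$. Indeed, when $\xi=\chi^0$ there is no arrival up to $y_0$ and one at every later site, so a nonempty queue could never become empty again. Exponentiate (\ref{LT}) and take the row indexed by $\chi^0$. By the Feynman--Kac formula,
\[\mathbb E\,T(\chi(t/\gamma),\chi)=\mathbb E\Big[e^{\int_0^{t/\gamma}U(\chi(v))\,dv}\ 1(\chi(t/\gamma)=\chi)\Big],\]
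where $\chi(v)$ is the process on $[-R,R]$. As $R\to\infty$, the probability that $U=\gamma$ at all these times tends to one. Bounded convergence gives the proposition. \hfill$\square$

\head{Appendix B. Proof of Lemma 3}

(i) Outside a negligible event, $\zeta(y)<x-\beta$ for all $y\le-C_0t$, and $e_y\le\log^2t$ for $|y|\le C_0t$. For $X=X_z$ we then have $V=X$ up to $-C_0t$, and $V$ is constant beyond $C_0t$. Whenever $V$ decreases, (\ref{V}) gives $V(y)\ge X(y)-e_y$. Hence
\[V(y)\ge\min_{y'\le y}X(y')-\log^2t,\]
which proves the first assertion.

Suppose $X$ is localized in $J_K$. Then $V(K\beta)\le\min X$, so $V$ does not decrease after $K\beta$. By the last display it decreases at least $t^{1/4}/2$ times in $J_K$. Let $V'\ge V$ be the recursion started from $V'=X$ at $-K\beta$. We must show that $V'$ meets $V$, after which the two agree.

If $V$ decreases, so does $V'$. While $V'-V=k\ge1$, a decrease of $V'$ is accompanied by one of $V$ with conditional probability $\tau^k$, and otherwise the difference drops to $k-1$. So, given $X$, the number of decreases of $V$ before they meet is dominated by $\sum_{k\ge1}G_k$, where the $G_k$ are independent and $\P(G_k\ge i)=\tau^{ki}$. This sum has an exponential tail, since for $1<\theta<1/\tau$
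\[\mathbb E\,\theta^{\sum G_k}=\prod_{k\ge1}\frac{1-\tau^k}{1-\theta\tau^k}<\infty.\]
It therefore reaches $t^{1/4}/2$ with negligible probability. A union bound over $z$ and $K$ proves (i).

\medskip
(ii) We have
\[\frac{(t+x-y)^2}{4t}=\bar m-\rho y+\frac{(x-y-(2\rho-1)t)^2}{4t}.\]
Let $\epsilon=\min(\rho,1-\rho)/2$. By (K3), for $|x-\beta u|\le(1-\epsilon/2)t$ the variable $\cH(u)$ has uniformly exponential tails about the value $-(1+o(1))(u+o(1))^2$. The number of ones in $(u\beta,(u+1)\beta]$ is $(1-\rho)\beta-\alpha[\cH(u+1)-\cH(u)]$. So $\omega$ is $4K$-regular on $I^K$ except with probability $Ce^{-cK}$.

For localization, first take the point $|u|\le A$ provided by (\ref{A}). It shows that $\min X_x\le\bar m+K^2\alpha/8$ except with probability $Ce^{-cK}$. It remains to show that, with the same exception,
\be X_x(y)\ge\bar m+K^2\alpha/4\quad\text{for all }|y|\ge K\beta.\label{far}\ee

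We always have $X_x(y)\ge N_0(y)+\max(x-y,0)$. The right side is nonincreasing for $y\le x$ and nondecreasing for $y\ge x$. By (\ref{A}) it is at least $\bar m+\rho(\rho-\epsilon)t-o(t)$ at $y=x+(1-\epsilon)t$, and at least $\bar m+(1-\rho)(1-\rho-\epsilon)t-o(t)$ at $y=x-(1-\epsilon)t$. So (\ref{far}) holds when $|x-y|\ge(1-\epsilon)t$. For the other $y$ it follows from (\ref{A}) and a union bound, once we prove that
\be\P\Big(\max_{[u,u+1]}\cH\ge-u^2/2\Big)\le Ce^{-cu^2}\label{max}\ee
for integers $u$ in this range with $|u|$ large. We use a resampling argument of the kind introduced by Corwin and Hammond \cite{CH}.

Let $y$ be the rightmost site of $[u\beta,(u+1)\beta]$ with $\cH(y/\beta)\ge-u^2/2$. For each possible value of $y$ apply (a), with $I_-=((u-2)\beta,(u-1)\beta]$, $I_0$ empty and $I_+=((u-1)\beta,y]$. The conditioned data determine $\cH(u-2)$, $\cH(y/\beta)$, and whether $y$ is that rightmost site.

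Let $\kappa$ be the number of ones in $I_-$. A uniformly chosen $j$-move takes the uniform law on $\{\kappa=k\}$ to the uniform law on $\{\kappa=k-j\}$. So by Lemma 1(i) the mean of $W$ on the latter set is at least $\psi(0)$ times its mean on the former. It follows that, with conditional probability at least $\psi(0)/2$, $\kappa$ is at most its median under the uniform law. This median is within $\sqrt\beta=O(\alpha)$ of the uniform mean. In that case $\cH(u-1)$ is at least the value at $u-1$ of the chord of $\cH$ over $[u-2,y/\beta]$, minus $C$.

If also $\cH(u-2)\ge-1.1u^2$, the value of the chord is at least $-\frac23(1.1)u^2-\frac13(0.5)u^2=-0.9u^2$. Hence the left side of (\ref{max}) is at most
\[\P\big(\cH(u-2)<-1.1u^2\big)+\frac2{\psi(0)}\,\P\big(\cH(u-1)\ge-0.9u^2-C\big).\]
Both terms are at most $Ce^{-cu^2}$ by (K3). This proves (\ref{max}) and the lemma. \hfill$\square$

\begin{thebibliography}{99}

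\bibitem{AB} A.~Aggarwal and A.~Borodin, \textit{Colored line ensembles for stochastic vertex models}, arXiv:2402.06868.

\bibitem{ACG} A.~Aggarwal, I.~Corwin and P.~Ghosal, \textit{The ASEP speed process}, arXiv:2204.05395.

\bibitem{ACH1} A.~Aggarwal, I.~Corwin and M.~Hegde, \textit{Scaling limit of the colored ASEP and stochastic six-vertex models}, arXiv:2403.01341.

\bibitem{ACH2} A.~Aggarwal, I.~Corwin and M.~Hegde, \textit{KPZ fixed point convergence of the ASEP and stochastic six-vertex models}, arXiv:2412.18117.

\bibitem{AAV} G.~Amir, O.~Angel and B.~Valk\'o, \textit{The TASEP speed process}, Ann. Probab. {\bf39} (2011).

\bibitem{BM} C.~Bahadoran and T.~Mountford, \textit{Convergence and local equilibrium for the one-dimensional nonzero mean exclusion process}, Probab. Theory Related Fields {\bf136} (2006).

\bibitem{BBS} M.~Bal\'azs, O.~Busani and T.~Sepp\"al\"ainen, \textit{Local stationarity in exponential last-passage percolation}, Probab. Theory Related Fields {\bf180} (2021).

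\bibitem{BB} A.~Borodin and A.~Bufetov, \textit{Color-position symmetry in interacting particle systems}, arXiv:1905.04692.

\bibitem{BBW} A.~Borodin, A.~Bufetov and M.~Wheeler, \textit{Between the stochastic six vertex model and Hall--Littlewood processes}, arXiv:1611.09486.

\bibitem{BN} A.~Bufetov and P.~Nejjar, \textit{Cutoff profile of ASEP on a segment}, arXiv:2012.14924.

\bibitem{CD} I.~Corwin and E.~Dimitrov, \textit{Transversal fluctuations of the ASEP, stochastic six vertex model, and Hall--Littlewood Gibbsian line ensembles}, arXiv:1703.07180.

\bibitem{CH} I.~Corwin and A.~Hammond, \textit{Brownian Gibbs property for Airy line ensembles}, Invent. Math. {\bf195} (2014).

\bibitem{DF} P.~Diaconis and D.~Freedman, \textit{Finite exchangeable sequences}, Ann. Probab. {\bf8} (1980).

\bibitem{J} K.~Johnson, \textit{Blocks in ASEP with step-Bernoulli initial condition}, arXiv:1905.12046.

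\bibitem{Ma} J.~B.~Martin, \textit{Stationary distributions of the multi-type ASEP}, Electron. J. Probab. {\bf25} (2020).

\bibitem{MQR} K.~Matetski, J.~Quastel and D.~Remenik, \textit{The KPZ fixed point}, arXiv:1701.00018.

\bibitem{QR} J.~Quastel and D.~Remenik, \textit{KP governs random growth off a one dimensional substrate}, arXiv:1908.10353.

\bibitem{QS} J.~Quastel and S.~Sarkar, \textit{Convergence of exclusion processes and the KPZ equation to the KPZ fixed point}, J. Amer. Math. Soc. {\bf36} (2023).

\bibitem{TW1} C.~A.~Tracy and H.~Widom, \textit{Asymptotics in ASEP with step initial condition}, Comm. Math. Phys. {\bf290} (2009).

\bibitem{TW2} C.~A.~Tracy and H.~Widom, \textit{Blocks and gaps in the asymmetric simple exclusion process: Asymptotics}, arXiv:1711.08094.

\end{thebibliography}
\end{document}
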